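\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal{Y}}

\title[Oriented Hamilton cycles in digraphs: a short proof]{A Short Proof of the Semidegree Threshold for Oriented Hamilton Cycles in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeBiasio, K\"uhn, Molla, Osthus and Taylor proved that, for large $n$, an $n$-vertex digraph of minimum semidegree at least $n/2$ contains each oriented $n$-cycle that is not antidirected. We give a short proof which relies only on the matching theorems of Hall and K\"onig and on Hoeffding's inequality. It uses neither the regularity lemma nor any theorem on robust expanders, and it replaces most of the original extremal analysis by one embedding lemma and some counting.
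\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\geq 3$. The corresponding parameter for a digraph $G$ is the minimum semidegree $\delta^0(G)$, the smallest indegree or outdegree of a vertex. Ghouila-Houri~\cite{gh} showed that $\delta^0(G)\geq n/2$ forces a directed Hamilton cycle.

One may also prescribe the direction of each edge of the cycle separately. H\"aggkvist and Thomason~\cite{ht1} found that, for large $n$, semidegree $n/2+n^{5/6}$ is enough for all such patterns. An example of Cai~\cite{cai} shows that $n/2$ is not enough for the antidirected cycle, whose edges alternate in direction. For this cycle DeBiasio and Molla~\cite{dm} proved that the threshold is $n/2+1$. No other orientation is exceptional.

\begin{theorem}[DeBiasio, K\"uhn, Molla, Osthus \& Taylor, \cite{dkmot}]\label{thm:main}
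There is an $n_0$ such that every digraph $G$ on $n\geq n_0$ vertices with $\delta^0(G)\geq n/2$ contains every oriented cycle $C$ on $n$ vertices which is not antidirected.
\end{theorem}

The proof in~\cite{dkmot} has two parts. When $G$ is a robust outexpander it quotes a theorem of Taylor~\cite{taylor}, which builds on work of Kelly~\cite{kelly} and uses the regularity lemma. Otherwise $G$ is close to one of three extremal configurations, and a case analysis of these fills most of the paper. Recently DeBiasio~\cite{deb} proved Taylor's theorem without regularity, using sorting networks and graph containers. The resulting proof of Theorem~\ref{thm:main} leaves the extremal analysis unchanged. DeBiasio and Treglown~\cite{dt} have obtained a generalisation to total degree, but it is asymptotic and does not give the exact bound.

Here we give a self-contained proof of Theorem~\ref{thm:main} which shortens both parts. Taylor's theorem is replaced by a direct argument of less than two pages. The extremal digraphs are described by a single partition with three properties, and one of the three configurations no longer needs a treatment of its own.

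\section{Proof sketch}

We call $G$ extremal if there are two sets of about $n/2$ vertices with few edges from the first to the second. If $G$ is not extremal, we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}, as was done for the antidirected cycle in~\cite{dm}. We embed a short subpath of $C$ at random, and almost all the rest by matchings between random sets. To fill the gaps, we exchange leftover vertices for suitable vertices of the random path. This scheme is the one used by Kathapurkar and Montgomery~\cite{km} for trees at semidegree $(1/2+o(1))n$, and matchings between random sets appear already in~\cite{ht2}. The scheme works at semidegree $n/2$ because every oriented path of length $30$ has many copies in which a given vertex can be exchanged for another given vertex. This is a form of reachability in the sense of Lo and Markstr\"om~\cite{lm}.

If $G$ is extremal then, as observed in~\cite{dkmot}, almost all its vertices lie in four classes $A,B,S,T$, and almost all edges are present in the directions
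\[
S\to S,\qquad T\to T,\qquad A\leftrightarrow B,\qquad A\to S\to B\to T\to A.
\]
Four observations keep the analysis short.
\begin{itemize}
\item It suffices to place a few vertices by hand and to name a class for each other vertex of $C$. A swapping argument in the style of Sauer and Spencer~\cite{ss} does the rest.
\item If all four classes are large, then nearly all of $A\cup B$ can be covered by subdividing one edge inside $S$ or $T$. So this case merges with that of two cliques.
\item Any two closed neighbourhoods share at least two vertices. This joins $S$ to $T$ by paths of length two of every orientation.
\item If $G$ is nearly bipartite, the sizes of the classes and the parity of the cycle are both controlled by a single equation.
\end{itemize}
From~\cite{dkmot} we keep the idea of placing exceptional vertices at sinks and sources or on directed subpaths, according to the shape of $C$. Propositions~\ref{prop:konig} and~\ref{prop:crossing} below adapt Propositions~5.6 and~6.2 of that paper, and the weights in Section~\ref{sec:AB} are a version of its count of repeated letters. We prove all of these in full.

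Notation and tools are collected in Sections~\ref{sec:notation} and~\ref{sec:tools}. Section~\ref{sec:non} deals with non-extremal digraphs, and Sections~\ref{sec:ST} and~\ref{sec:AB} with the two kinds of extremal digraph.

\section{Notation}\label{sec:notation}

Digraphs have no loops and at most one edge in each direction between two vertices. The edge $xy$ has \emph{tail} $x$ and \emph{head} $y$. The out- and inneighbourhoods of $x$ are $N^+(x)$ and $N^-(x)$. For vertex sets $X$ and $Y$, possibly overlapping, $e(X,Y)$ counts the edges with tail in $X$ and head in~$Y$.

Paths and cycles may have any orientation. A path $P$ has $|P|$ vertices, its \emph{length} is $|P|-1$, and it is \emph{directed} if all its edges point the same way along it. A vertex of a cycle, or an inner vertex of a path, is a \emph{sink} if both its edges enter it and a \emph{source} if both leave it. Sinks and sources are called \emph{turns}, and they occur alternately. The remaining vertices are \emph{straight}. So being antidirected means having no straight vertex.

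We fix constants with
\[
1/n\ll\eps\ll 1/K\ll 1.
\]
That is, $K$ is a large integer, $\eps$ is small in terms of $K$, and $n$ is large in terms of both. The constants hidden by $O(\cdot)$ are absolute and do not depend on $K$. Throughout, $G$ is a digraph on a set $V$ of $n$ vertices with $\delta^0(G)\geq n/2$, and $C$ is an oriented cycle on $n$ vertices.

\section{Tools}\label{sec:tools}

\subsection{Standard results}
K\"onig's theorem states that, in a bipartite graph, a largest matching and a smallest vertex cover have equal size. We use Hall's theorem in the following form: if a bipartite graph with two parts of size $q$ has no perfect matching, then there are subsets $X$ and $Y$ of the two parts with $|X|+|Y|>q$ and no edge between them. Hoeffding's inequality~\cite{hoeff} states that a binomial or hypergeometric variable with $q$ trials differs from its mean by at least $\delta q$ with probability at most $2e^{-2\delta^2q}$.

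\subsection{Structure}
We call $G$ \emph{extremal} if there are $X,Y\subseteq V$ with $|X|,|Y|\geq(1/2-\eps)n$ and $e(X,Y)\leq\eps n^2$.

\begin{lemma}\label{lem:structure}
If $G$ is extremal, then there are an integer $m\geq1$ and a partition of $V$ into a set $E$ and classes $S=V_{00}$, $T=V_{11}$, $A=V_{10}$, $B=V_{01}$ such that:
\begin{enumerate}
\item[\rm(P1)] $|E|\leq m$, $\big||S|-|T|\big|\leq m$ and $\big||A|-|B|\big|\leq m$;
\item[\rm(P2)] each class is empty or has at least $K^2m$ vertices;
\item[\rm(P3)] for all $i,j,k\in\{0,1\}$, each vertex of $V_{ij}$ sends edges to all but at most $m$ vertices of $V_{jk}$, and each vertex of $V_{jk}$ receives edges from all but at most $m$ vertices of $V_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding or deleting vertices, turn $X$ and $Y$ into sets $X_0$ and $Y_1$ of size $\lfloor n/2\rfloor$ with $e(X_0,Y_1)\leq3\eps n^2$. Let $X_1:=V\setminus X_0$ and $Y_0:=V\setminus Y_1$. Summing outdegrees over $X_0$ shows that at most $4\eps n^2$ pairs in $X_0\times Y_0$ are non-edges. Summing indegrees over $Y_1$ shows the same for $X_1\times Y_1$. Put $m:=\lceil5\sqrt\eps n\rceil$, and let $E$ consist of the vertices lying in more than $m$ of these non-edges. Then $|E|\leq16\eps n^2/m\leq m-1$. Set $V_{ij}:=(Y_i\cap X_j)\setminus E$, so that (P3) holds. So does (P1), because $|Y_0\cap X_0|=|Y_1\cap X_1|$, while $|Y_0\cap X_1|$ and $|Y_1\cap X_0|$ differ by at most one.

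If some class has fewer than $K^2m$ vertices, take the pair $\{S,T\}$ or $\{A,B\}$ containing it, move both these classes into $E$, and replace $m$ by $m':=(2K^2+2)m$. Each of the other two classes has at least $n/2-m'\geq K^2m'$ vertices.
\end{proof}

Fix such a partition whenever $G$ is extremal. By (P1) and (P2), $S$ is empty exactly when $T$ is, and likewise for $A$ and $B$. We call $G$ \emph{$ST$-extremal} if $S,T\neq\emptyset$, and \emph{$AB$-extremal} otherwise. The first notion covers both the $ST$- and the $ABST$-extremal digraphs of~\cite{dkmot}. Theorem~\ref{thm:main} is thus a consequence of Lemmas~\ref{lem:non}, \ref{lem:ST} and~\ref{lem:AB} below.

\subsection{An embedding lemma}
Let $G$ be extremal. For vertices $u,v$, write $u\to v$ if $uv$ is an edge. For a class $U$, write $v\to U$ if $v$ has at least $Km$ outneighbours in $U$, and $U\to v$ if $v$ has at least $Km$ inneighbours in $U$. Between non-empty classes we have the arrows $V_{ij}\to V_{jk}$ and no others. By (P2) and (P3), an arrow between two classes remains valid when one class is replaced by any of its vertices. Also, as $n\geq2K^2m$, every vertex $v$ satisfies $U\to v\to U'$ for some classes $U,U'$.

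Consider a map $f$ which assigns to each vertex $x$ of $C$ either a vertex $v$ of $G$ or a class. In the first case $x$ is \emph{pinned}, and we say that $v$ is pinned at $x$. In the second case $f(x)$ is the \emph{label} of $x$. Let $W$ be the set of images of the pinned vertices. We call $f$ a \emph{plan} if:
\begin{enumerate}
\item[(Q1)] $f(x)\to f(y)$ for every edge $xy$ of $C$;
\item[(Q2)] pinned vertices have distinct images, $E\subseteq W$, $|W|\leq Km/4$, and no unpinned vertex has two pinned neighbours;
\item[(Q3)] each class $U$ is the label of exactly $|U\setminus W|$ vertices.
\end{enumerate}
We shall always have $|W|=O(m)$, so the bound on $|W|$ will be automatic.

\begin{lemma}\label{lem:plan}
If there is a plan, then $G$ contains a copy of $C$.
\end{lemma}

\begin{proof}
Call the pinned vertices and their neighbours \emph{fixed}. There are at most $3Km/4$ of them. Embed the pinned vertices by $f$, and then embed each other fixed vertex $x$ in turn into $f(x)$. The pinned neighbour of $x$ offers at least $Km$ candidates. Of these, at most $3Km/4$ are in use, and the other neighbour of $x$, if already embedded, rules out at most $m$ by (P3). So all edges between fixed vertices can be mapped to edges.

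By (Q3), this embedding extends to a bijection $\phi:V(C)\to V$ with $\phi(x)\in f(x)$ for all unpinned $x$. Choose $\phi$ so that as few edges as possible go to non-edges. Suppose that some edge does, and let $x$ be an end of it which is not fixed. At least $K^2m-Km$ vertices $x'$ have label $f(x)$, are not fixed, and are neither equal nor adjacent to $x$. Consider swapping $\phi(x)$ and $\phi(x')$. By (P3), this leaves a non-edge at $x$ for at most $2m$ choices of $x'$. It leaves a non-edge at $x'$ for at most $8m$ choices, since $\phi(x)$ lacks at most $4m$ of the edges described in (P3). Any other $x'$ improves $\phi$, a contradiction.
\end{proof}

\section{$G$ is not extremal}\label{sec:non}

In this case no assumption on the orientation is needed.

\begin{lemma}\label{lem:non}
If $G$ is not extremal, then $G$ contains a copy of $C$.
\end{lemma}

Assume throughout this section that $G$ is not extremal. For $Y\subseteq V$ and $\alpha\in\{+,-\}$, let $R^\alpha(Y):=\{x\in V:|N^\alpha(x)\cap Y|\geq\eps n\}$. Then
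\begin{equation}\label{eq:R}
|R^\alpha(Y)|\geq(1/2+\eps)n\quad\text{whenever}\quad|Y|\geq(1/2-\eps)n,
\end{equation}
as otherwise $Y$ and $V\setminus R^\alpha(Y)$, in some order, would show that $G$ is extremal.

The \emph{basic} sets are the sets $N^\pm(v)$, their complements, and the images of all these under $R^+$ and $R^-$. Let $\cY$ consist of the basic sets and their pairwise intersections, so $|\cY|=O(n^2)$. A \emph{pool} is a member of $\cY$ of size at least $\eps n$. To \emph{draw} a list of vertices is to choose them one at a time, each arbitrarily from a pool determined by the earlier choices. We will ensure separately that drawn vertices are distinct.

\begin{prop}\label{prop:connect}
Let $x_0\dots x_k$ be a path with $k\geq3$, and let images of $x_0$ and $x_k$ in $V$ be given, possibly equal. Then images of $x_1,\dots,x_{k-1}$ can be drawn so that every edge is mapped to an edge.
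\end{prop}

\begin{proof}
Let $Y$ be the neighbourhood of the image of $x_k$ in which the image of $x_{k-1}$ must lie. Let $\alpha$ be $+$ if $x_{k-2}x_{k-1}$ is an edge of the path, and $-$ otherwise. Draw each image from the appropriate neighbourhood of the previous one. For $x_{k-2}$ intersect this neighbourhood with $R^\alpha(Y)$, and for $x_{k-1}$ intersect it with $Y$. These two sets are pools, by~\eqref{eq:R} and by the definition of $R^\alpha$ respectively.
\end{proof}

\subsection{Finding an absorbing path}
Let $w$ be a vertex and $Y$ a pool. A path $Q$ in $G$ is \emph{$(w,Y)$-useful} if it contains $w$, or if it has an inner vertex $y\in Y$ such that $(V(Q)\setminus\{y\})\cup\{w\}$ spans a path with the same orientation and the same first and last vertices as $Q$. Put $r:=\lfloor\eps n/300\rfloor$ and $\beta:=(\eps/2)^{30}$. A path of length $30r$ is the union of $r$ consecutive paths of length $30$, its \emph{blocks}.

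\begin{prop}\label{prop:absorb}
Every path of length $30r$ has a copy in $G$ with at least $\beta r/2$ blocks which are $(w,Y)$-useful, for every vertex $w$ and every pool $Y$.
\end{prop}

\begin{proof}
Start anywhere, and map each successive vertex to a uniformly random unused vertex in the appropriate neighbourhood of the previous image. Fix $w$ and $Y$, and condition on the embedding up to the first vertex of a block $x_0\dots x_{30}$. We show how to draw the other $30$ images so that the block is $(w,Y)$-useful. First draw $y\in Y$.

Suppose that $x_3\dots x_{30}$ contains a directed path on seven vertices. Using Proposition~\ref{prop:connect} three times with $k=3$, draw $a,b$ such that $aw,wb,ab$ are edges, then $c,d$ such that $cy,yd,cd$ are edges, and then $g,h$ such that $bg,gh,hc$ are edges. Map the directed path to $abghcyd$. It can be replaced by $awbghcd$.

Otherwise any five consecutive vertices among $x_4,\dots,x_{29}$ include a turn, so any ten include a sink. Take sinks $x_i$ and $x_j$ with $4\leq i\leq13$ and $18\leq j\leq27$. Draw $y'$ from $R^-(N^-(y))\cap R^-(N^-(w))$, which is a pool by~\eqref{eq:R}. Map $x_i,x_j$ to $y,y'$. Draw the images of $x_{i\pm1}$ from $N^-(y)\cap N^-(y')$ and those of $x_{j\pm1}$ from $N^-(y')\cap N^-(w)$. Then $y,y'$ can be replaced by $y',w$.

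In both cases we complete the block by Proposition~\ref{prop:connect}, drawing its final stretch from neighbourhoods. Every pool has at least $\eps n/2$ unused vertices. So there are at least $\beta n^{30}$ useful ways to embed the block, and each has conditional probability at least $n^{-30}$. The number of useful blocks therefore dominates a binomial variable with parameters $r$ and $\beta$. Now apply Hoeffding's inequality and a union bound over the $O(n^3)$ pairs $(w,Y)$.
\end{proof}

\subsection{Finding a copy of $C$}
Put $\delta:=\eps/4$ and $q:=\lfloor\sqrt n\rfloor$. Call a set $U$ of $q$ vertices \emph{typical} if $|U\cap Y|/q$ is within $\delta$ of $|Y|/n$ for all $Y\in\cY$.

\begin{prop}\label{prop:match}
If $U$ and $U'$ are disjoint typical sets, then $G$ has a perfect matching directed from $U$ to $U'$.
\end{prop}

\begin{proof}
If not, there are $X\subseteq U$ and $Y\subseteq U'$ with $|X|+|Y|>q$ and $e(X,Y)=0$. Fix $x\in X$ and let $Y':=V\setminus N^+(x)$. Then $Y\subseteq U'\cap Y'$, and the latter set has size at most $(1/2+\delta)q$. Similarly $|X|\leq(1/2+\delta)q$. Hence $|X|,|Y|>(1/2-\delta)q$, and so $|Y'|\geq(1/2-2\delta)n$. By~\eqref{eq:R}, $R^+(Y')$ contains at least $(1/2+3\delta)q$ vertices of $U$, and thus some $x'\in X$. Now $x'$ has at least $3\delta q$ outneighbours in $U'\cap Y'$. But fewer than $2\delta q$ vertices of this set lie outside $Y$, contradicting $e(X,Y)=0$.
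\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:non}]
Embed a subpath $P$ of $C$ of length $30r$ by Proposition~\ref{prop:absorb}. Let $\ell:=\lfloor\log\log n\rfloor$. In the rest of $C$, choose as many subpaths on $\ell$ vertices as possible, separated from each other and from $P$ by at least two vertices. Sort them into groups of $q$ paths with the same orientation, discarding fewer than $2^\ell q$ paths. The groups and $P$ cover all but $o(n)$ vertices of $C$.

For each group take $\ell$ sets of $q$ unused vertices of $G$, all these sets being disjoint and chosen uniformly at random. Removing the copy of $P$ changes the density of any set by at most $|P|/n\leq\delta/2$. So by Hoeffding's inequality we may assume that all our sets are typical. Embed each group by joining its consecutive sets with perfect matchings in the required directions, using Proposition~\ref{prop:match}.

There remain $o(n)$ vertices of $C$, in gaps of at least two vertices, and equally many unused vertices of $G$. Fill each gap by Proposition~\ref{prop:connect} as follows. When a vertex is to be drawn from a pool $Y$, take an unused vertex $w$ and a $(w,Y)$-useful block which has not yet been altered. Bring $w$ into this block, and draw the vertex $y\in Y$ which it releases. There are fewer than $\beta r/2$ steps, so such a block is always available.
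\end{proof}

\section{$G$ is $ST$-extremal}\label{sec:ST}

Here too every orientation can be found.

\begin{lemma}\label{lem:ST}
If $G$ is $ST$-extremal, then $G$ contains a copy of $C$.
\end{lemma}

By Lemma~\ref{lem:plan}, it is enough to find a plan. We first reserve a part of $C$ for $A\cup B$. Suppose that $A,B\neq\emptyset$, and put $h:=\min\{|A|,|B|\}-10m$. Let $\sigma_i\in\{1,-1\}$ record the direction of the $i$th edge around $C$, with indices modulo $n$. Then $\sigma_i=\sigma_{i+2L}$ for some $i$ and some $L\in\{h,h+1\}$. Indeed, otherwise $\sigma_{i+2h}=-\sigma_i=\sigma_{i+2h+2}$ for all $i$. Then $\sigma$ has period two, which contradicts $\sigma_{i+2h}=-\sigma_i$.

Call the $2L$ vertices between these two edges the \emph{detour}. Delete the detour, and merge the two edges into one edge $e^*$ of the same direction, to obtain a cycle $C'$. We shall label both ends of $e^*$ with $S$ or both with $T$. Reading from the tail of $e^*$ to its head, the detour can then be labelled
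\[
S\to B\,A\,B\,A\cdots B\,A\to S\qquad\text{or}\qquad T\to A\,B\,A\,B\cdots A\,B\to T,
\]
whatever its orientation. This uses each of $A$ and $B$ exactly $L$ times. If $A=B=\emptyset$, let $L:=0$ and $C':=C$, and let $e^*$ be any edge. In either case $C'$ has $n':=n-2L\geq2K^2m$ vertices, and $|S|,|T|=n'/2+O(m)$.

\subsection{$C'$ has at least $Km$ turns}
Let $k,k'=n'/2+O(m)$ have sum $n'$ or $n'-2$. By deleting two edges or two vertices respectively, we can cut $C'$ into paths $P_S$ and $P_T$ on $k$ and $k'$ vertices, each containing at least $Km/10$ turns, with both cuts at distance at least five from $e^*$. To see this, take a subpath on at most $\lceil n'/3\rceil$ vertices containing at least $Km/3$ turns, and make the first cut among the middle third of these turns. The condition on $e^*$ excludes only $O(1)$ positions.

Say that a vertex $v$ \emph{fits} $U\in\{S,T\}$ if $v\to U$ or $U\to v$. Vertices of $S$ fit $S$, vertices of $T$ fit $T$, and vertices of $A\cup B$ fit both. In each of the two cases below we cut $C'$ as above and find disjoint sets $S^*,T^*\subseteq V$ of sizes $|P_S|,|P_T|$. These sets differ from $S$ and $T$ in $O(m)$ vertices, and their members fit $S$ and $T$ respectively. At the ends of $P_S$ we pin vertices $v\in S^*$ with $S\to v\to S$, and similarly for $P_T$. All vertices outside $S^*\cup T^*$ are accounted for by the cuts and the detour.

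The plan is then completed as follows. Pin each remaining $v\in S^*\setminus S$ at a source of $P_S$ if $v\to S$, and at a sink of $P_S$ otherwise. There are enough turns to keep these positions at distance at least three from all other pinned vertices and from $e^*$. Label the rest of $P_S$ with $S$, and treat $P_T$ in the same way. Since $|P_S|=|S^*|$ and $|P_T|=|T^*|$, (Q3) holds.

\medskip
\noindent\textbf{Case 1:} \emph{At most one vertex fits both $S$ and $T$.}

Then $A=B=\emptyset$. Let $S_0$ and $T_0$ be the sets of vertices which fit only $S$ and only $T$, and let $Z$ be the rest, so $|Z|\leq1$. Note that $S\to v\to S$ for all $v\in S_0$, and similarly for $T_0$. We may assume that $|S_0|\leq|T_0|$. Then $|S_0\cup Z|-1<n/2$, so every vertex of $S\setminus Z$ has an inneighbour and an outneighbour in $T_0$. Each vertex of $T_0$ is adjacent to fewer than $2Km$ vertices of $S$. Hence there are two disjoint edges between $S\setminus Z$ and $T_0$ with any prescribed directions. Let $S^*:=S_0\cup Z$ and $T^*:=T_0$. Cut $C'$ by deleting two edges, and pin two such edges of $G$ at the cuts.

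\medskip
\noindent\textbf{Case 2:} \emph{At least two vertices fit both $S$ and $T$.}

Let $Z:=A\cup B$ if this set is non-empty, and otherwise let $Z$ consist of two vertices which fit both classes. Let $S_0$ be the set of vertices outside $Z\cup T$ which fit $S$, and $T_0$ the set of vertices outside $Z\cup S_0$ which fit $T$. The vertices fitting neither class form a set $H\subseteq E$. Each $v\in H$ has at most $2Km+m$ outneighbours outside $A\cup B$, while $|A|\leq(n+m)/2-K^2m$. So $v\to B$, and likewise $B\to v$. In particular, $H=\emptyset$ if $L=0$.

Since $|S_0|+|T_0|\leq n-|Z|\leq n'-2$, we can cut $C'$ by deleting two vertices so that $|P_S|\geq|S_0|$ and $|P_T|\geq|T_0|$. Then $P_S$ and $P_T$ are joined in $C'$ by two paths of length two. We claim that these have disjoint copies $u_1w_1v_1$ and $u_2w_2v_2$ in $G$ with $u_i\in S\setminus Z$ and $v_i\in T\setminus Z$.

For any vertices $u,v$ and signs $\alpha,\alpha'$, the sets $N^\alpha(u)\cup\{u\}$ and $N^{\alpha'}(v)\cup\{v\}$ have size at least $n/2+1$, so they share two vertices. Take ten disjoint pairs $(u,v)\in(S\setminus Z)\times(T\setminus Z)$. Let each pair mark two shared vertices for each of the two required orientations. As $\binom{10}{2}>10\cdot4$, there are two pairs $(u_1,v_1)$ and $(u_2,v_2)$ neither of which marks a vertex of the other. Choose distinct $w_1,w_2$, where $w_i$ is marked by $(u_i,v_i)$ for the $i$th orientation. If $w_i=u_i$, replace the endvertex $u_i$ by a new in- or outneighbour of $w_i$ in $S\setminus Z$, as required. Proceed similarly if $w_i=v_i$. This proves the claim, and we pin the two copies.

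Let $D$ consist of $H\setminus\{w_1,w_2\}$ and enough vertices of $(A\cup B)\setminus\{w_1,w_2\}$ to make $|D|=2L$ and $|D\cap B|=L$. Pin the vertices of $D\cap H$ on the detour in place of labels $A$, well apart from each other and from its ends. The detour now accounts exactly for $D$. Finally, distribute $Z\setminus(D\cup\{w_1,w_2\})$ between $S_0\setminus\{w_1,w_2\}$ and $T_0\setminus\{w_1,w_2\}$ to obtain sets $S^*$ and $T^*$ of sizes $|P_S|$ and $|P_T|$.

\subsection{$C'$ has fewer than $Km$ turns}
We now cover $E$ by short directed paths. Give each vertex of $V_{ij}$ the \emph{type} $ij$. For each $v\in E$, fix classes with $V_{i'i}\to v\to V_{jj'}$ and give $v$ the type $ij$. We call $i$ the \emph{in-type} and $j$ the \emph{out-type}. Let $n_{ij}$ be the number of vertices of type $ij$. Exchanging the symbols $0$ and $1$ if necessary, we may assume that $d:=n_{01}-n_{10}\geq0$, and that $n_{00}\leq n_{11}$ if $d=0$. By (P1), $d\leq2m$.

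\begin{prop}\label{prop:konig}
There is a set $M$ of $d+2$ edges, with distinct tails and distinct heads, such that each goes from a vertex of out-type $1$ to a vertex of in-type $0$, and each has its tail in $T$ or its head in $S$.
\end{prop}

\begin{proof}
Otherwise, by K\"onig's theorem, there are sets $X,Y$ with $|X|+|Y|\leq d+1$ such that every edge of this kind has its tail in $X$ or its head in $Y$. Take $u\in T\setminus X$ and $v\in S\setminus Y$. All outneighbours of $u$ of in-type $0$ lie in $Y$, so $|Y|\geq n/2-(n_{10}+n_{11}-1)$. All inneighbours of $v$ of out-type $1$ lie in $X$, so $|X|\geq n/2-(n_{10}+n_{00}-1)$. Adding gives $|X|+|Y|\geq d+2$, a contradiction.
\end{proof}

We also need a variant $M'$ of $M$. If $n_{01}>0$, fix a vertex $z$ of type $01$, taking $z\in B$ if $B\neq\emptyset$. Obtain $M'$ by deleting two edges from $M$, including all those which contain $z$. If $n_{01}=0$, then $n_{10}=d=0$ and $n_{00}\leq n/2$, and $M$ consists of two disjoint edges from type $11$ to type $00$. Fix $z\in S\setminus V(M)$. It has an outneighbour $z'$ of type $11$. Let $M'$ consist of $zz'$ and an edge of $M$ disjoint from it.

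For each $v\in E$, choose an inneighbour $v^-$ and an outneighbour $v^+$ in the respective classes fixed for $v$, all distinct and outside $V(M\cup M')\cup\{z\}$. Let $W$ consist of $E\cup V(M\cup M')\cup\{z\}$, the vertices $v^\pm$, and enough further vertices of $A\cup B$ to make $|A\setminus W|=|B\setminus W|=L$. This is possible because at most $7m$ vertices of each of $A$ and $B$ have been named. Note that $|W|=O(m)$.

For $F\in\{M,M'\}$, form a digraph on $W$ from the edges of $F$, the edges $v^-v$ for those $v\in E$ which are not heads in $F$, and the edges $vv^+$ for those $v\in E$ which are not tails in $F$. Call its components the \emph{$F$-links}. All in- and outdegrees are at most one, and every edge has an end lying in no other edge. So each link is a directed path on at most three vertices, and by construction its ends lie outside $E$. A link has \emph{type} $ij$ if its first vertex has in-type $i$ and its last vertex has out-type $j$. It can then be pinned along a directed subpath of $C'$, after a label $V_{ii}$ and before a label $V_{jj}$.

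Consider the number of links of type $10$ minus the number of type $01$, as the edges are inserted one by one. It starts at $-d$. Inserting $uv$ adds the out-type of $u$ minus the in-type of $v$. This is $1$ for an edge of $M$, $-1$ for $zz'$, and $0$ for the other edges. So the final value is $2$ for $F=M$ and $0$ for $F=M'$. Moreover, the $M'$-link containing $z$ has type $01$.

We can therefore set aside two $F$-links $R_F$ and $R'_F$, where $R_M$, $R'_M$ and $R_{M'}$ have type $10$ and $R'_{M'}$ has type $01$, and pair the remaining $F$-links of type $01$ with those of type $10$. Let $p_F$ be the number of pairs, let $t_F$ be the number of vertices in $F$-links of type $11$, and put
\[
k_F:=|T\setminus W|+t_F-2p_F=n'/2+O(m).
\]
The two systems differ in $O(1)$ links, so $|k_M-k_{M'}|+10\leq c$ for an absolute constant~$c$.

Call a vertex of $C'$ \emph{clear} if its distance from $e^*$ and from every turn exceeds $c$. All but $O(Km)$ of the $n'\geq2K^2m$ vertices are clear. So we can number the vertices cyclically in such a way that $x_0$, $x_{k_M}$ and $x_{-k_M}$ are clear. Reversing the numbering if necessary, we may assume that the edges near $x_0$ point from $x_{i+1}$ to $x_i$. Let $F:=M'$ if the edges near $x_{k_M}$ also do so, and $F:=M$ otherwise. Let $P_T:=x_1\dots x_{k_F}$. Pin $R_F$ immediately before $P_T$ and $R'_F$ immediately after it, and let $P_S$ be the rest of $C'$. By the choice of $F$, these two links satisfy (Q1) when the ends of $P_T$ are labelled $T$ and the ends of $P_S$ are labelled~$S$.

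Pin the $F$-links of type $11$ inside $P_T$ and those of type $00$ inside $P_S$. Place each pair of links $R,R'$, of types $01$ and $10$, inside $P_S$ in the form
\[
S\to R\to T\to T\to R'\to S.
\]
There are enough clear vertices to make these $O(m)$ placements on directed subpaths well apart from each other, from $e^*$ and from the ends of $P_S$ and $P_T$. Label the rest of $P_T$ with $T$ and the rest of $P_S$ with $S$. The label $T$ is used $k_F-t_F+2p_F=|T\setminus W|$ times. The detour gives (Q3) for $A$ and $B$, and so (Q3) holds for $S$ as well. We have found a plan, and Lemma~\ref{lem:ST} is proved.

\section{$G$ is $AB$-extremal}\label{sec:AB}

Only in this last case must the antidirected cycle be excluded.

\begin{lemma}\label{lem:AB}
If $G$ is $AB$-extremal and $C$ is not antidirected, then $G$ contains a copy of $C$.
\end{lemma}

For each vertex $v$ choose $U^-(v),U^+(v)\in\{A,B\}$ with $U^-(v)\to v\to U^+(v)$. Initially take both to be $B$ if $v\in A$, and both to be $A$ if $v\in B$. Give the pair $(A,A)$ \emph{weight} $1$, the pair $(B,B)$ weight $-1$, and mixed pairs weight $0$. The weight of $v$ is that of $(U^-(v),U^+(v))$. Let $d$ be the total weight of all vertices. By (P1) and symmetry, we may assume that $0\leq d\leq2m$.

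Changing one choice from $A$ to $B$ lowers $d$ by one. Make such changes, preserving $U^-(v)\to v\to U^+(v)$, until $d=0$ or none is possible. Let $E'$ consist of $E$ and the affected vertices, so $|E'|\leq3m$. Let $Z\subseteq E'$ be the set of vertices of weight $0$. Call an edge $uv$ of $G$ \emph{crossing} if $U^+(u)=U^-(v)$.

Exactly $n-d$ of the $2n$ choices are $B$. Reversing all edges of $G$ and $C$ exchanges $U^-$ and $U^+$. So we may assume that $U^-(v)=B$ for at most $(n-d)/2$ vertices $v$.

\begin{prop}\label{prop:crossing}
If $d>0$, there are $d+1$ disjoint crossing edges with tails in $B\setminus E'$. If $Z\neq\emptyset$, there is at least one crossing edge.
\end{prop}

\begin{proof}
Let $d>0$, and consider the crossing edges with tails in $B\setminus E'$. Each vertex of $B\setminus E'$ is the tail of at least $d/2$ of them. Each vertex $w$ is the head of fewer than $Km$ of them, as otherwise $U^-(w)$ could be changed from $A$ to $B$. Suppose that a maximal set of disjoint such edges covers at most $2d\leq4m$ vertices. Counting the edges from uncovered tails gives $(|B|-7m)d/2\leq2dKm$, contradicting (P2).

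Now suppose that there is no crossing edge. The sets $Y_U:=\{v:U^-(v)\neq U\}$, for $U\in\{A,B\}$, partition $V$, and $N^+(u)\subseteq Y_{U^+(u)}$ for all $u$. Both values of $U^+$ occur, so both sets have size $n/2$ and $N^+(u)=Y_{U^+(u)}$. A vertex $u\in Z$ would then be its own outneighbour. So $Z=\emptyset$.
\end{proof}

Let $M$ consist of $d$ of these edges, and put $Z':=Z\setminus V(M)$. If $Z'\neq\emptyset$, then there is a further crossing edge disjoint from $M$, whose tail lies outside $E'$ if $d>0$.

We build a plan by moving along $C=x_1\dots x_n$, labelling the unpinned vertices alternately $A$ and $B$. A \emph{piece} is a maximal subpath of pinned vertices. Its weight is that of the pair of labels on its two sides. Its \emph{saving} is the total weight of the vertices of $G$ pinned on it, minus its own weight.

\begin{prop}\label{prop:close}
Suppose that $f$ satisfies {\rm(Q2)} with $E'\subseteq W$, pins neither $x_1$ nor $x_n$, and satisfies {\rm(Q1)} except perhaps at the edge between $x_n$ and $x_1$. If the savings of the pieces add up to $d$, then $f$ is a plan.
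\end{prop}

\begin{proof}
Let $r_+$ and $r_-$ be the numbers of pieces of weight $1$ and $-1$. The hypothesis says that the pieces and the vertices outside $W$ have total weight zero. That is,
\begin{equation}\label{eq:balance}
|B\setminus W|+r_+=|A\setminus W|+r_-.
\end{equation}
In the list $f(x_1),\dots,f(x_n)$, replace each piece of weight $1$ by one $B$, replace each piece of weight $-1$ by one $A$, and omit the other pieces. The new list alternates, and its length is the sum of the two sides of~\eqref{eq:balance}. This length is even, so $f(x_1)\neq f(x_n)$ and (Q1) holds. Also, exactly $|A\setminus W|+r_-$ terms are $A$, which gives (Q3).
\end{proof}

We use the following pieces. Note that $U^-(u)=U^+(u)=U^-(w)=A$ for all $uw\in M$.
\begin{enumerate}[(a)]
\item A vertex $v\notin Z$ between two labels $U^+(v)$. The saving is $0$.
\item An edge $uw\in M$ with $w\notin Z$, between two labels $A$. The saving is $1$.
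\item Let $uw\in M$ with $w\in Z$, so $w\to B$. In an alternating stretch, $w$ can replace a label $A$ at a source. It can also replace a label $A$ at a straight vertex, provided that $u$ replaces the label $B$ at the inneighbour. Either way the saving is $1$.
\item A vertex $z\in Z$ at a straight vertex, in the form $U^-(z)\to z\to U^+(z)$. The saving is $0$.
\item A vertex $z\in Z$ at a sink between two labels $U^-(z)$, or at a source between two labels $U^+(z)$. One of these options saves $1$ and the other saves $-1$.
\item A crossing edge $uv$ in the form $U\leftarrow u\to v\leftarrow U$, where $U:=U^+(u)=U^-(v)$. The saving is $\pm(1-|\{u,v\}\cap Z|)$.
\end{enumerate}
We always use one piece (b) or (c) for each edge of $M$, and these save $d$ in total. We also use a piece (a) for each vertex of $E'\setminus Z$ which is not pinned elsewhere. Call the pieces (a) and (b) \emph{routine}. They place no demand on the orientation of $C$, so they can all be placed in succession along any stretch of $O(m)$ vertices. By Proposition~\ref{prop:close} and Lemma~\ref{lem:plan}, it remains to place the pieces (c) and to cover $Z'$ with total saving zero. Pieces are always kept at distance at least three from each other.

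\subsection{$C$ has at least $Km$ straight vertices, or $Z'=\emptyset$}
Split $C$ into three consecutive paths, each with at least $Km/4$ vertices. If $Z'\neq\emptyset$, do this so that the second path contains at least $Km/4$ straight vertices. No two sinks are adjacent, so we can label the first path alternately in such a way that at least $Km/20$ non-sinks receive $A$. Place the pieces (c) there.

On the second path we cover $Z'$ by pieces (d). In an alternating labelling, each edge runs either from $A$ to $B$ or from $B$ to $A$. Two consecutive edges run the same way precisely when they meet at a turn. Let $z\in Z'$, and continue the alternation. Of any two successive straight vertices, one is reached along an edge which runs from $U^-(z)$ to $U^+(z)$. Its predecessor then has the label that (d) requires, so we pin $z$ there and start alternating again with the label required at its successor. Allowing for spacing, each $z$ uses up at most four straight vertices. Finally, place the routine pieces on the third path.

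\subsection{$C$ has fewer than $Km$ straight vertices, and $Z'\neq\emptyset$}
Let $uv$ be the further crossing edge disjoint from $M$. Since $C$ is not antidirected, it has a straight vertex.

Suppose first that $Z'=\{u,v\}$. Then $u\in E'$, so $d=0$ and there are no pieces (c). Follow the edges forwards from a straight vertex until a sink is reached. This gives a straight vertex whose outneighbour is a sink, and we number these two vertices $x_2$ and $x_3$. Begin with the piece $U^-(u)\to u\to v\leftarrow U^-(v)$. Its saving is $0$, as $U^-(u)\neq U^+(u)=U^-(v)$. Adding the routine pieces completes the plan.

Now suppose that $Z'\neq\{u,v\}$. If $|Z'|$ is even, number $C$ so that $x_2$ is straight, and pin some vertex of $Z'\setminus\{u,v\}$ at $x_2$ as a piece (d). For either parity, let $Z''$ be the set of vertices of $Z'\setminus\{u,v\}$ not yet pinned. Then $|Z''|+|\{u,v\}\cap Z|$ is odd. So the saving of the piece (f) for $uv$, which is $0$ or $\pm1$, has the same parity as $|Z''|$. We can therefore choose an option in (e) for each $z\in Z''$ so that these pieces and (f) have total saving zero.

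Place the routine pieces next, and label the rest of $C$ alternately for the moment. This remainder has $n-O(m)$ vertices, and fewer than $Km$ of them are straight. So it contains $2Km$ disjoint antidirected subpaths on ten vertices, which we call \emph{windows}. Within a window all edges run the same way, from $A$ to $B$ or from $B$ to $A$. Choose $Km$ windows which agree in this respect, and take a middle one. Its third or fourth vertex, say $x_j$, has label $U^+(u)$. One of $x_{j+1},x_{j+2}$ is a source and the other is a sink. Pin $u$ at the source and $v$ at the sink, and exchange the labels $A$ and $B$ on $x_{j+3},\dots,x_n$. This creates the piece~(f).

At least $Km/3$ untouched windows now run each way. In a window running from $U^-(z)$ to $U^+(z)$, sinks lie between two labels $U^-(z)$ and sources between two labels $U^+(z)$. So each $z\in Z''$ can be pinned near the centre of its own window, with the chosen option. Likewise, each piece (c) can be placed at a central source of its own window running from $A$ to $B$. The savings add up to $d$, so we have a plan. This proves Lemma~\ref{lem:AB}, and with it Theorem~\ref{thm:main}.

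\begin{thebibliography}{99}

\bibitem{cai} M.~Cai, A counterexample to a conjecture of Grant, \emph{Discrete Math.} \textbf{44} (1983), 111.

\bibitem{deb} L.~DeBiasio, Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof, arXiv:2610.09072.

\bibitem{dkmot} L.~DeBiasio, D.~K\"uhn, T.~Molla, D.~Osthus and A.~Taylor, Arbitrary orientations of Hamilton cycles in digraphs, \emph{SIAM J. Discrete Math.} \textbf{29} (2015), 1553--1584; arXiv:1408.1812.

\bibitem{dm} L.~DeBiasio and T.~Molla, Semi-degree threshold for anti-directed Hamiltonian cycles, \emph{Electron. J. Combin.} \textbf{22} (2015), P4.34.

\bibitem{dt} L.~DeBiasio and A.~Treglown, Arbitrary orientations of Hamilton cycles in directed graphs of large minimum degree, arXiv:2505.09793.

\bibitem{dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} \textbf{2} (1952), 69--81.

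\bibitem{gh} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} \textbf{251} (1960), 495--497.

\bibitem{ht1} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in digraphs, \emph{J. Graph Theory} \textbf{19} (1995), 471--479.

\bibitem{ht2} R.~H\"aggkvist and A.~Thomason, Oriented Hamilton cycles in oriented graphs, in \emph{Combinatorics, Geometry and Probability}, Cambridge University Press, 1997, 339--353.

\bibitem{hoeff} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{km} A.~Kathapurkar and R.~Montgomery, Spanning trees in dense directed graphs, \emph{J. Combin. Theory Ser. B} \textbf{156} (2022), 223--249.

\bibitem{kelly} L.~Kelly, Arbitrary orientations of Hamilton cycles in oriented graphs, \emph{Electron. J. Combin.} \textbf{18} (2011), P186.

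\bibitem{lm} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} \textbf{31} (2015), 679--712.

\bibitem{rrs} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 229--251.

\bibitem{ss} N.~Sauer and J.~Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} \textbf{25} (1978), 295--302.

\bibitem{taylor} A.~Taylor, The regularity method for graphs and digraphs, arXiv:1406.6531.

\end{thebibliography}

\end{document}
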